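\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\ab}{{\mathbf a}}
\newcommand{\gb}{{\mathbf g}}
\newcommand{\wb}{{\mathbf w}}
\newcommand{\xb}{{\mathbf x}}
\newcommand{\zb}{{\mathbf z}}
\newcommand{\Rd}{{\mathbb R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spark}{spark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Compressive MUSIC from a Single Rank Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multiple measurement vector (MMV) problem, a matrix with $k$ nonzero rows must be recovered from linear measurements of rank $r$. The generalized MUSIC criterion of Kim, Lee and Ye says that projection onto the noise subspace lowers the spark of the sensing matrix to $k-r+1$, and that a rank test completes any $k-r$ correct indices to the whole support. We prove the criterion by computing the rank of one matrix in two ways. The upper bound on the spark, the lower bound and both directions of the test then follow by counting rows, under hypotheses weaker than the original ones. As a supplement, we give short proofs of the two noiseless large system bounds on the number of sensor elements for compressive MUSIC with subspace S-OMP.
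\end{abstract}

\section{Introduction}

Compressive sensing \cite{Do06,CRT06} studies how a sparse vector can be reconstructed from fewer linear measurements than it has entries. In the multiple measurement vector (MMV) problem, several vectors with a common support are observed through the same matrix $A\in\Rd^{m\times n}$, $m<n$. Given the observations $B$, one seeks to
\begin{equation}\label{eq:mmv}
\text{minimize } \|X\|_0 \quad\text{subject to } B=AX,
\end{equation}
where $\|X\|_0$ counts the nonzero rows of $X$. If $r=\rank(B)$, a solution with $k$ nonzero rows is the unique minimizer whenever
\begin{equation}\label{eq:l0}
\spark(A)>2k-r+1;
\end{equation}
see \cite{Feng97,CH06,DE12}. For $r=k$, the MUSIC algorithm of array signal processing \cite{Sch86,Feng97} attains this bound. It takes a basis $Q$ of the orthogonal complement of the range of $B$ and selects the columns $\ab_j$ with $Q^*\ab_j=0$. For $r<k$ this test breaks down.

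Kim, Lee and Ye \cite{KLY} found the appropriate extension. Their main theorem, the \emph{generalized MUSIC criterion}, assumes \eqref{eq:l0} and that the nonzero rows of $X$ are in general position. It states that $\spark(Q^*A)=k-r+1$ and that, given a set $I$ of $k-r$ support indices, a further index $j$ is in the support exactly when $Q^*[A_I,\ab_j]$ has rank $k-r$. Their algorithm, compressive MUSIC, finds $I$ greedily and then applies this test. Lee, Bresler and Junge \cite{LBJ} arrived independently at an equivalent test.

The purpose of this paper is to derive the entire criterion from one formula. If $S$ is the support of $X$ and $T$ is any index set, then
\begin{equation}\label{eq:main}
\rank(Q^*A_T)\le |T|-r+\rank(X^{S\setminus T}),\qquad\text{with equality if } |S\cup T|<\spark(A).
\end{equation}
The formula is proved in one displayed line from the rank--nullity theorem, and each assertion of the criterion is one choice of $T$.

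Section~\ref{sec:form} fixes notation and Section~\ref{sec:review} reviews the existing proofs. Section~\ref{sec:gmusic} states the criterion, whose complete proof is Appendix~A. Section~\ref{sec:no}, which that proof does not use, treats the number of sensor elements. Sections~\ref{sec:dis} and~\ref{sec:con} contain a discussion and conclusions.

\section{Problem Formulation and Mathematical Preliminaries}\label{sec:form}

For an index set $T$, the columns of $A$ indexed by $T$ form $A_T$, and the rows of $X$ indexed by $T$ form $X^T$. We write $R(M)$ for the range of $M$, $M^*$ for its transpose, and $P_V$, $P_V^\perp$ for the orthogonal projections onto a subspace $V$ and its complement.

\begin{definition}[Canonical form MMV \cite{KLY}]
A canonical form MMV problem is an equation $B=AX$ with $A\in\Rd^{m\times n}$, $m<n$, $X\in\Rd^{n\times r}$ and $\rank(B)=r\ge1$. The set of indices of the nonzero rows of $X$ is $S=\supp X$, and $k=|S|$, so that $r\le k$. The columns of $Q\in\Rd^{m\times(m-r)}$ are an orthonormal basis of the noise subspace $R(B)^\perp$.
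\end{definition}

\begin{definition}
The spark of a matrix is the least size of a linearly dependent set of its columns. The nonzero rows of $X$ are in general position if any $r$ of them are linearly independent.
\end{definition}

In \cite{KLY} the hypothesis on $A$ is written as $\delta^L_{2k-r+1}(A)<1$, where $\delta_s^L$ is the left restricted isometry constant. This says that $A$ annihilates no nonzero vector with at most $2k-r+1$ nonzero entries, which is \eqref{eq:l0}.

Our only tool is the familiar rank formula for a partitioned matrix (cf.\ \cite{MS74}):
\begin{equation}\label{eq:rn}
\ker L=R(M)\quad\Longrightarrow\quad \rank[M,Z]=\rank(M)+\rank(LZ).
\end{equation}
It is the rank--nullity theorem for the restriction of $L$ to $R([M,Z])$, whose kernel is $R(M)$ and whose image is $R(LZ)$.

\section{Existing Proofs of the Criterion}\label{sec:review}

\subsection{Sparse null vectors \cite{KLY}}
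The original proof, in Appendices A and B of \cite{KLY}, treats four implications separately. The upper bound on the spark comes from constructing a sparse vector in $R(X)$. For the lower bound, the hypothesis on $A$ is applied twice to place every sparse null vector of $Q^*A$ in $R(X)$, and the vectors of $R(X)$ are then shown to have large support. Each direction of the rank test needs another null vector argument. The projection form of the test is obtained from a Schur complement of a Gram matrix.

\subsection{Subspace augmentation \cite{LBJ}}
Lee, Bresler and Junge show that $R(B)+R(A_I)=R(A_S)$ for a correct partial support $I$ of size $k-r$, and then apply classical MUSIC to this subspace. This gives the test with no more assumptions on $A$ than MUSIC needs. It does not give the lower bound on $\spark(Q^*A)$, which involves arbitrary sets of columns outside $S$.

\subsection{The generalized subspace criterion \cite{KLY2}}
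The closest argument, and the shortest we know from which the whole criterion can be deduced, is Theorem~1 of a later paper by Kim, Lee and Ye. Under general position and restrictions on the sizes of $T$ and $T\setminus S$, it shows that $[A_T,B]$ is rank deficient if and only if $|T\cap S|>k-r$. One direction is a dimension count. The other takes a null vector, lifts it to $\Rd^n$, compares supports, and reaches a contradiction with the lower bound on the support of vectors in $R(X)$. A further argument, their Corollary~2, finds the rank itself when $|T\cap S|\ge k-r$. A related minimization of $\rank(Q^*A_T)$ over $|T|\ge k$ appears in \cite{YKB}.

\subsection{Main contribution}
We compute the rank first, directly and for arbitrary $X$. No null vector is constructed or analyzed, no bound on the supports of vectors in $R(X)$ is needed, and the two directions of the test are the same calculation. The matrix $[A_T,B]$ is taken from \cite{LBJ,KLY2}. The saving comes from factoring $A$ out of it, after which its rank can be read off.

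\section{Generalized MUSIC Criterion}\label{sec:gmusic}

\begin{theorem}[Generalized MUSIC criterion]\label{thm:main}
Let $B=AX$ be in canonical form.
\begin{itemize}
\item[(a)] $\spark(Q^*A)\le k-r+1$.
\item[(b)] If the nonzero rows of $X$ are in general position and $\spark(A)>2k-r$, then
$$\spark(Q^*A)=k-r+1.$$
\item[(c)] Let $I\subset S$ with $|I|=k-r$. If $X^{S\setminus I}$ is invertible and $\spark(A)>k+1$, then for every $j\notin I$,
$$\rank(Q^*[A_I,\ab_j])=k-r\quad\Longleftrightarrow\quad j\in S.$$
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

General position makes every $X^{S\setminus I}$ invertible, and \eqref{eq:l0} implies both conditions on the spark because $r\le k$. Hence Theorem~\ref{thm:main} contains Theorems~4.1 and~4.3 of \cite{KLY} in full. The form of the test used in the algorithm, Corollary~4.4 of \cite{KLY}, follows together with its geometric meaning.

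\begin{corollary}\label{cor:proj}
Under the hypotheses of Theorem~\ref{thm:main}(c),
$$P_{R(Q)}-P_{R(P_{R(Q)}A_I)}=P^\perp_{R([A_I,B])}=P^\perp_{R(A_S)}.$$
In particular, $\eta(j):=\ab_j^*[P_{R(Q)}-P_{R(P_{R(Q)}A_I)}]\ab_j$ vanishes if and only if $j\in S$.
\end{corollary}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

Compressive MUSIC adds to $I$ the $r$ indices $j\notin I$ with the smallest $\eta(j)$, so it returns $S$ whenever $I$ is correct. Note that neither condition on the spark in Theorem~\ref{thm:main} can be lowered.
\begin{itemize}
\item Let $r<k$ and $\spark(A)=2k-r$. Split a smallest dependent set of columns into $S$ and $T$ with $|S|=k$. Then $A_S\xb=A_T\zb$ for some $\xb,\zb$ without zero entries. The rows $x_i(1,i,\dots,i^{r-1})$, $i\in S$, are in general position. If they are the nonzero rows of $X$, the first column of $B$ is $A_T\zb$, and so $\spark(Q^*A)\le k-r$.
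\item Let $\spark(A)=k+1$ and let $S\cup\{j\}$ be a smallest dependent set. Then $\ab_j\in R(A_S)=R([A_I,B])$, so $j$ passes the test although $j\notin S$.
\end{itemize}

\section{Sufficient Conditions for Sparse Recovery}\label{sec:no}

\subsection{Large system MMV model}
The criterion is used in \cite{KLY} to bound the number $m$ of sensor elements that the complete algorithm needs. We consider the noiseless version of their model.

\begin{definition}\label{def:ls}
The matrix $A$ has i.i.d.\ $\mathcal N(0,1/m)$ entries, $X$ is deterministic with $k\ge r$ nonzero rows in general position, and $B=AX$. As $n\to\infty$, we have $k\to\infty$, $m<n$, $m/n\to\rho>0$, and $k/m\le1-\epsilon$ for a fixed $\epsilon>0$.
\end{definition}

Almost surely $\spark(A)=m+1>k+1$. The problem is therefore in canonical form, Corollary~\ref{cor:proj} applies, and only the search for $I$ remains to be analyzed.

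\subsection{Partial support recovery using subspace S-OMP}
Subspace simultaneous orthogonal matching pursuit (S-OMP) starts from $I_0=\emptyset$ and repeats the following for $0\le t<k-r$.
\begin{enumerate}
\item Form the residual subspace $W_t=R(P^\perp_{R(A_{I_t})}B)$.
\item Obtain $I_{t+1}$ by adding to $I_t$ the least index $j$ that maximizes $\|P_{W_t}\ab_j\|$.
\end{enumerate}
Let $\lambda_1$ be the probability measure on $[0,4]$ with density $\sqrt{s(4-s)}/(2\pi s)$. For $0<\alpha\le1$, define $q\in(0,4]$ and $F(\alpha)$ by
$$\lambda_1([0,q])=\alpha,\qquad F(\alpha)=\frac1\alpha\int_0^q s\,d\lambda_1(s).$$

\begin{theorem}\label{thm:somp}
In the model of Definition~\ref{def:ls}, suppose that for some fixed $\delta>0$ either
\begin{itemize}
\item[(a)] $r$ is fixed and $m>2(1+\delta)\,k\log(n-k)/r$, or
\item[(b)] $r/k\to\alpha>0$ and $m>(1+\delta)^2[2-F(\alpha)]^2k$.
\end{itemize}
Then, with probability tending to one, $I_{k-r}$ consists of $k-r$ elements of $S$ and compressive MUSIC returns $S$.
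\end{theorem}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{itemize}
\item These are the bounds of Theorems~5.3 and~5.4 of \cite{KLY} at infinite signal-to-noise ratio. Since $F(1)=1$, bound (b) approaches the MUSIC requirement $m\approx k$ as $\alpha\to1$.
\item In (b), the monotonicity of one density ratio replaces the study of quantiles and crossings of densities in Appendix~G of \cite{KLY}.
\item In (a), the columns outside $S$ must be controlled at all $k-r$ steps simultaneously, whereas the estimate in \cite{KLY} concerns one step at a time. A plain union bound would lose the constant $2$. For $r=1$, Fletcher and Rangan \cite{FR12} obtained this constant using Brownian motion. We instead sort the difficult steps into about $\log n$ groups, within each of which $W_t$ barely moves. Other Gaussian guarantees for rank aware pursuits are given in \cite{BD12}.
\end{itemize}

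\section{Discussion}\label{sec:dis}

\subsection{Comparison with the results of \cite{KLY2}}
Under general position, $\rank(X^{S\setminus T})=\min(r,|S\setminus T|)$. The calculation \eqref{eq:chain} behind \eqref{eq:main} then gives
$$\rank[A_T,B]=|T|+\min(r,|S\setminus T|)\qquad\text{whenever } |S\cup T|<\spark(A).$$
This contains both Theorem~1 and Corollary~2 of \cite{KLY2}, without their separate restriction on $|T|$.

\subsection{Relation with codes and matroids}
Suppose $\Omega\supset S$ and $A_\Omega$ has independent columns. Then $\ker(Q^*A_\Omega)=R(X^\Omega)$, so $Q^*A_\Omega$ is a parity check matrix of the real linear code generated by the columns of $X^\Omega$. In this language, the equality in \eqref{eq:main} is the classical rank formula for a dual matroid \cite{Oxley}. Theorem~\ref{thm:main}(a) corresponds to the Singleton bound, and general position says that $R(X^S)$ is a maximum distance separable code \cite{MWS}. We therefore claim no novelty for the underlying linear algebra, only for its use as a proof of the criterion.

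\subsection{Noisy measurements}
The criterion is a statement about noiseless data. We do not reprove the thresholding bound in Theorem~5.2 of \cite{KLY}, or the noisy cases of Theorems~5.1, 5.3 and~5.4 there. As stated in the arXiv text that we follow, the last three need an additional hypothesis. They constrain the noise in $Y=AX+N$ only through $\sigma_{\min}(B)/\|N\|$ and the condition number of $B$, and these quantities do not detect weak rows of $X$.

To see this, take $m=\lfloor n/2\rfloor$, $k=\lfloor\sqrt n\rfloor$, and $r$ either fixed or equal to $\lfloor k/3\rfloor$. Let $N$ be independent of $A$ with i.i.d.\ $\mathcal N(0,1/m)$ entries. Choose rows in general position such that $r$ of them form $n$ times the identity, and multiply the other $k-r$ by $\tau>0$. If $\tau$ is small enough, the condition number of $B$ tends to $1$ and $\sigma_{\min}(B)/\|N\|\sim n$ in probability, so the hypotheses of those theorems hold.

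However, for fixed $n$ and $\tau\to0$, the law of $(A,Y)$ converges in total variation to a law that does not depend on the positions of the weak rows. Place those rows uniformly at random and let $\tau$ decay fast enough with $n$. A rule that is told part of $S$, including the strong rows, and must name one more element of $S$ then succeeds with probability at most $k/(n-k)+o(1)$, which tends to zero. Since $k-r>r$, each of the three theorems would supply such a rule with success probability tending to one. For noise guarantees that take the conditioning of the augmented subspace into account, see \cite{LBJ,KLY2}.

\section{Conclusions}\label{sec:con}
When $|S\cup T|<\spark(A)$, the matrix $Q^*A_T$ falls short of full column rank by exactly as much as $X^{S\setminus T}$ does. The generalized MUSIC criterion consists of special cases of this fact and of the accompanying inequality. The same calculation gives the dimension of the residual subspaces in subspace S-OMP, and so it serves both stages of noiseless compressive MUSIC.

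\section*{Appendix A: Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:proj}}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

\emph{Proof of Theorem~\ref{thm:main}:}
Let $E$ be the $n\times n$ identity matrix. For any index set $T$ we have $[A_T,B]=A[E_T,X]$, and hence
\begin{equation}\label{eq:chain}
r+\rank(Q^*A_T)\;=\;\rank[A_T,B]\;\le\;\rank[E_T,X]\;=\;|T|+\rank(X^{S\setminus T}).
\end{equation}
Both equalities are \eqref{eq:rn}: the kernel of $Q^*$ is $R(B)$, and the kernel of the map that deletes the coordinates in $T$ is $R(E_T)$. If $|S\cup T|<\spark(A)$, the inequality is also an equality, because the columns of $[E_T,X]$ are supported in $S\cup T$ and $A$ is injective on vectors supported there. This proves \eqref{eq:main}.

(a) Take $T\subset S$ with $|T|=k-r+1$. Then $X^{S\setminus T}$ has $r-1$ rows, so $\rank(Q^*A_T)<|T|$.

(b) Take any $T$ with $|T|=k-r$. Then $|S\cup T|\le2k-r$, and $X^{S\setminus T}$ has at least $r$ rows and hence rank $r$. So $\rank(Q^*A_T)=|T|$, and the bound in (a) is attained.

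(c) Take $T=I\cup\{j\}$. Then $|S\cup T|\le k+1$, and the rows of $X^{S\setminus T}$ are independent. There are $r-1$ of them if $j\in S$ and $r$ otherwise. So $\rank(Q^*A_T)$ is $k-r$ if $j\in S$ and $k-r+1$ otherwise. \hfill$\blacksquare$

\medskip
\emph{Proof of Corollary~\ref{cor:proj}:}
By \eqref{eq:chain} with $T=I$, the subspace $R([A_I,B])$ of $R(A_S)$ has dimension $k$, so it equals $R(A_S)$. It is also the orthogonal sum of $R(B)=R(Q)^\perp$ and $R(P_{R(Q)}A_I)$, which gives the identity between projections. Thus $\eta(j)=0$ means $\ab_j\in R(A_S)$. This holds exactly for $j\in S$, since $\spark(A)>k+1$. \hfill$\blacksquare$

\section*{Appendix B: Proof of Theorem~\ref{thm:somp}}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}

Let $\ell_1\le\dots\le\ell_k$ be the eigenvalues of $A_S^*A_S$. We use the following standard facts.
\begin{itemize}
\item[(F1)] For a standard Gaussian vector $\gb\in\Rd^p$ and $u>0$, $\Pr\{\|\gb\|>\sqrt p+u\}\le e^{-u^2/2}$. Also, $\Pr\{\sqrt{\ell_1}<1-\sqrt{k/m}-u\}\le e^{-mu^2/2}$ \cite{DS01}.
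\item[(F2)] If $k/m\to\gamma^2$ with $0<\gamma<1$, the empirical distribution of the $\ell_i$ converges weakly, in probability, to the law with density $\sqrt{((1+\gamma)^2-x)(x-(1-\gamma)^2)}/(2\pi\gamma^2x)$ on $[(1-\gamma)^2,(1+\gamma)^2]$ \cite{MP67}.
\item[(F3)] If $M$ is symmetric and $P$ is an orthogonal projection of rank $r$, then $\tr(PM)$ is at least the sum of the $r$ smallest eigenvalues of $M$ \cite{HJ}.
\item[(F4)] If $\dim V=\dim W$, then $\|P_V-P_W\|=\|P_W^\perp P_V\|$ in the spectral norm \cite{GVL}.
\end{itemize}
Asymptotic estimates below hold with probability tending to one, uniformly in $0\le t<k-r$.

Following Tropp and Gilbert \cite{TG07}, run the algorithm with the maximization restricted to $j\in S$, and let $I_t$, $W_t$ refer to this run. They depend only on $A_S$. Put
$$c_t=\max_{j\in S}\|P_{W_t}\ab_j\|^2,\qquad d_t=\max_{j\notin S}\|P_{W_t}\ab_j\|^2 .$$
We have $W_t\subset R(A_S)$, and \eqref{eq:chain} gives $\dim W_t=\rank[A_{I_t},B]-|I_t|=r$. As in \cite{KLY}, averaging over $j\in S$ and applying (F3) within $R(A_S)$ gives
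\begin{equation}\label{eq:on}
c_t\ge\frac1k\tr(P_{W_t}A_SA_S^*)\ge\frac{\ell_1+\dots+\ell_r}{k}>0 .
\end{equation}
The columns already chosen are orthogonal to $W_t$, so each step adds a new index. If $d_t<c_t$ for all $t$, the unrestricted run coincides with the restricted one, and Corollary~\ref{cor:proj} finishes the proof.

Consider a family of at most $K$ subspaces $V$, each of dimension at most $p$, determined by $A_S$. The columns outside $S$ are independent of $A_S$. By (F1) and a union bound, with probability at least $1-Kne^{-u^2/2}$,
\begin{equation}\label{eq:union}
\sqrt m\,\|P_V\ab_j\|\le\sqrt p+u\qquad\text{for all $V$ in the family and all } j\notin S .
\end{equation}
Taking the subspaces $W_t$, with $K=n$ and $u=\sqrt{6\log n}$, we obtain
\begin{equation}\label{eq:off}
\sqrt{md_t}\le\sqrt r+\sqrt{6\log n}.
\end{equation}

\textbf{Case (a).} Since $n-k\ge\epsilon n$, the hypothesis gives $mr/k\ge(2+2\delta-o(1))\log n$. In particular $k/m\to0$, so $\ell_1\ge1-o(1)$ by (F1). Then \eqref{eq:on} gives
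\begin{equation}\label{eq:on2}
mc_t\ge(2+2\delta-o(1))\log n .
\end{equation}
Call step $t$ \emph{flat} if $c_t\le4r/k$. At any other step, $mc_t\ge(8-o(1))\log n$, while $md_t\le(6+o(1))\log n$ by \eqref{eq:off}. So only the flat steps remain.

Group them by the value of $\lfloor(t\log n)/k\rfloor$. There are at most $1+\log n$ groups. Let $t$ be flat and let $s$ be the first step of its group, so that $0\le t-s<k/\log n$. Since $I_s\subset I_t$, we have $W_t=P^\perp_{R(A_{I_t})}W_s$. A unit vector $\wb\in W_s$ satisfies $\ab_j^*\wb=0$ for $j\in I_s$ and $|\ab_j^*\wb|^2\le c_s$ for $j\in S$. Also, the eigenvalues of $A_{I_t}^*A_{I_t}$ are at least $\ell_1$. Therefore
$$\|P_{W_t}^\perp\wb\|^2\le\|P_{R(A_{I_t})}\wb\|^2\le\frac{\|A_{I_t}^*\wb\|^2}{\ell_1}\le\frac{(t-s)c_s}{\ell_1}\le\frac{4r}{\ell_1\log n}=:\theta^2 .$$
By (F4), $\|P_{W_t}-P_{W_s}\|\le\theta$. This difference of projections vanishes on $(W_s+W_t)^\perp$, so
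$$\|P_{W_t}\ab_j\|\le\|P_{W_s}\ab_j\|+\theta\,\|P_{W_s+W_t}\ab_j\| .$$
Apply \eqref{eq:union} to the at most $1+\log n$ subspaces $W_s$ with $u=\sqrt{(2+\delta)\log n}$, and to the at most $n$ subspaces $W_s+W_t$ with $u=\sqrt{6\log n}$. The total failure probability is at most $(1+\log n)n^{-\delta/2}+1/n$. Since $\theta=O(1/\sqrt{\log n})$, we get
$$\sqrt{md_t}\le\sqrt{(2+\delta)\log n}+O(1).$$
Together with \eqref{eq:on2}, this gives $d_t<c_t$.

\textbf{Case (b).} It suffices to argue along subsequences on which $\sqrt{k/m}$ has a limit $\gamma$. Then $\gamma<1$ and $\gamma[2-F(\alpha)]\le1/(1+\delta)$. Since $k/r$ is bounded and $(\log n)/m\to0$, \eqref{eq:off} gives $(k/r)d_t\le\gamma^2+o(1)$. We claim that
\begin{equation}\label{eq:tail}
\frac{\ell_1+\dots+\ell_r}{r}\ge(1-\gamma)^2+\gamma F(\alpha)-o(1).
\end{equation}
Given the claim, \eqref{eq:on} yields the desired inequality:
$$\frac kr(c_t-d_t)\ge1-\gamma[2-F(\alpha)]-o(1)\ge\frac{\delta}{1+\delta}-o(1).$$

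For $\gamma=0$, \eqref{eq:tail} follows from (F1). For $\gamma>0$, write $\ell_i=(1-\gamma)^2+\gamma s_i$. By (F2), the empirical distribution of the $s_i$ converges to $h\,d\lambda_1$, where
$$h(s)=\frac{s}{(1-\gamma)^2+\gamma s},\qquad \int h\,d\lambda_1=1 .$$
On $[0,4]$ the function $h$ is increasing and $f(s)=\max(q-s,0)$ is nonincreasing. Integrating $(f(s)-f(s'))(h(s)-h(s'))\le0$ against $\lambda_1\times\lambda_1$ gives Chebyshev's inequality
$$\int fh\,d\lambda_1\le\int f\,d\lambda_1=\alpha[q-F(\alpha)] .$$
Finally, $s\ge q-f(s)$ for all $s$, and $f$ is bounded and continuous on the half-line $s\ge-(1-\gamma)^2/\gamma$, which contains all the $s_i$. Hence
$$\frac1r\sum_{i=1}^rs_i\;\ge\;q-\frac1r\sum_{i=1}^kf(s_i)\;\longrightarrow\;q-\frac1\alpha\int fh\,d\lambda_1\;\ge\;F(\alpha),$$
where the convergence is in probability. This proves \eqref{eq:tail}. \hfill$\blacksquare$

\end{document}
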